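\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newenvironment{dem}{\noindent\textit{Proof.}}{\begin{flushright}$\diamondsuit$\end{flushright}}
\def\Zz{\mathbb{Z}}
\def\Fq{\mathbb{F}_q}
\def\Fp{\mathbb{F}_p}
\def\Qp{\mathbb{Q}_p}
\def\calO{\mathcal{O}}
\def\calH{\mathcal{H}}
\def\Ll{\mathcal{L}}
\def\HH{\mathbb{H}}
\def\II{\mathbb{I}}
\def\bU{\mathbf{U}}
\def\res{\mathrm{res}}
\def\cores{\mathrm{cor}}
\def\eps{\varepsilon}

\begin{document}
\title[An obstruction to flatness]{A geometric obstruction to flatness over spherical Hecke algebras in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

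\begin{abstract}
Let $F$ be a non-archimedean local field with residue field $\Fq$ of characteristic $p$. We set up a convolution formalism for a unipotent group and apply it to pairs of nested lattices in $F^n$. It shows that the universal spherical module of $GL_n(F)$ modulo $p$ is not flat over its Hecke algebra as soon as $n\geq q+2$, and that its flat dimension grows at least linearly with $n$. Together with a theorem of Gro\ss e-Kl\"onne, this determines when the universal module of $PGL_n(\Qp)$ is free: exactly when $n\leq p+1$. The obstruction is an explicit cohomology class built from a determinant. The same class prevents the opposite complex of $GL_n(\Fq)$ from being Cohen--Macaulay for $n\geq q+2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field, with ring of integers $\calO$, uniformizer $\varpi$ and residue field $\Fq$ of characteristic $p$. For a commutative ring $k$, the free $k$-module $M$ on the set of $\calO$-lattices of $F^n$ carries two commuting actions. The group $G=GL_n(F)$ permutes the lattices, and its commutant is the spherical Hecke algebra (see \cite[Ch.~V]{Mac}):
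\[
\calH=k[T_1,\dots,T_{n-1},T_n^{\pm1}],\qquad
T_iL=\sum_{\substack{\varpi L\subseteq L'\subseteq L\\ \dim L/L'=i}}L'.
\]
Every representation generated by a spherical Hecke eigenvector is a quotient of a specialization of $M$, which is therefore called the universal module. The basic problem about $M$ is to decide whether it is flat over $\calH$.

In characteristic different from $p$, flatness was conjectured by Lazarus. Moss \cite{Mo} proved it for $GL_n$ over a $p$-adic field, for every $n$.

In characteristic $p$ the module is free for $n=2$ by Barthel and Livn\'e \cite{BL}, and for $n=3$ by Bella\"iche and Otwinowska \cite{BO}. Gro\ss e-Kl\"onne \cite{GK} proved freeness for $F=\Qp$ and $n\leq p+1$, and used it to construct invariant norms on unramified principal series. He left open whether his bound is necessary. He checked that the sufficient criterion behind his proof fails for $PGL_4(\mathbb{Q}_2)$, but this does not decide the question even there \cite[Introduction, (5a)]{GK}. Failures of flatness are known for the larger module attached to a pro-$p$ Iwahori subgroup \cite{OS}. We know of no published example for $M$ itself.

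Our purpose is to answer this question. We prove that for every $F$ and every field $k$ of characteristic $p$,
\[
\text{flat dimension of }M\text{ over }\calH\ \geq\ \Big\lfloor \frac{n}{q+2}\Big\rfloor .
\]
So flatness fails over every local field once $n\geq q+2$, and the bound of Gro\ss e-Kl\"onne for $PGL_n(\Qp)$ is optimal for every $p$. For $F\neq\Qp$ we make no claim in the range $n\leq q+1$.

The framework resembles that of Pouchin's geometric Schur--Weyl duality \cite{P}. He restricts convolution to pairs of nested lattices, cuts this positive part by conditions on supports, and lets the two commuting actions descend to quotients. We use convolution on nested lattices for a Borel subgroup in place of $G$. Its unipotent radical acts through cohomology, and the operators $T_i$ split into pieces supported on Schubert cells. On suitable quotients of the cohomology each $T_i$ turns out to be bijective or locally nilpotent, and this makes the failure of flatness visible.

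The use of unipotent cohomology to study $M$ is due to Gro\ss e-Kl\"onne, who derives from it a sufficient condition for freeness. Ours is a necessary condition. The functor of section \ref{general} is a variant of Emerton's derived ordinary parts \cite{E} (see also \cite{He}), and Lemma \ref{limit} is a hands-on form of computations of Hauseux \cite{Ha}. Lemma \ref{order} is a counterpart for lattices of the degenerate Bernstein relations of Vign\'eras \cite{V}.

We begin with the general formalism. The second part applies it to nested lattices. The third part studies the quotients and proves the necessary condition for flatness. In the fourth part we construct a class which violates this condition, and the fifth part draws the consequences. The last part treats the finite group $GL_n(\Fq)$.

\section{Convolution and cohomology in a general setting}\label{general}

From now on $k$ is a field of characteristic $p$. Representations are smooth, cohomology is continuous, and $H^j(A)$ stands for $H^j(A,k)$. We use freely the standard properties of restriction and corestriction \cite[Ch.~I]{NSW}.

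Let $U$ be a locally profinite group which is the union of an increasing sequence of compact open subgroups $U^{(m)}$. For a $k[U]$-module $V$ we set
\[
\HH^j(V)=\varinjlim_m H^j(U^{(m)},V),
\]
the transition maps being the corestrictions. Restriction to an open subgroup preserves injective objects, so the $\HH^j$ are the right derived functors of $\HH^0$. They commute with direct sums.

For compact open subgroups $A$ and $A'$, consider the characteristic function of the $U$-orbit of the base point in $U/A\times U/A'$. It defines by convolution a map
\[
\tau:k[U/A]\to k[U/A'],\qquad uA\mapsto\sum_{a\in A/(A\cap A')}uaA'.
\]

\begin{lem}\label{shapiro}
We have $\HH^j(k[U/A])=H^j(A)$, and $\tau$ induces the map $\cores_{A\cap A'}^{A'}\circ\res^A_{A\cap A'}$.
\end{lem}

\begin{dem}
The module $k[U/A]$ is the union of the $k[U^{(m)}/A]$ for $m$ large. By cofinality, $\HH^j(k[U/A])$ is the limit of the groups $H^j(U^{(m)},k[U^{(m)}/A])$. Shapiro's isomorphism from $H^j(A)$ to such a group is the inclusion of the base point followed by corestriction, so it is compatible with the transition maps.

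The map $\tau$ is the pull-back to $k[U/(A\cap A')]$ followed by the push-forward to $k[U/A']$. Under Shapiro's isomorphism these are restriction and corestriction.
\end{dem}

Suppose now that $V$ has $z$ commuting $U$-endomorphisms. We write $K^\bullet(V)$ for their Koszul complex, placed in degrees $0,\dots,z$, so that its $H^0$ is their common kernel.

\begin{lem}\label{koszul}
Suppose that $K^\bullet(\HH^t(V))$ is acyclic for $t<j$ and that $H^0(K^\bullet(\HH^j(V)))\neq0$. Then $H^h(K^\bullet(V))\neq0$ for some $h\leq j$.
\end{lem}

\begin{dem}
Two spectral sequences converge to the hypercohomology of $K^\bullet(V)$. The first has $E_2^{h,t}=H^h(K^\bullet(\HH^t(V)))$. Its rows $t<j$ vanish, so $E_2^{0,j}$ survives and the hypercohomology is non-zero in degree $j$. The second has terms $\HH^t(H^h(K^\bullet(V)))$, and one of these with $h+t=j$ must be non-zero.
\end{dem}

\section{The positive part of the convolution algebra}

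Let $\Ll$ be the set of lattices in $F^n$, so that $M=k[\Ll]$. Let $B$ be the group of upper triangular matrices and $U$ its unipotent radical. For $\mu\in\Zz^n$ we put $L_\mu=\bigoplus_r\varpi^{\mu_r}\calO e_r$. The stabilizer of $L_\mu$ in $U$ is
\[
A_\mu=\{u\in U\ |\ \mathrm{val}(u_{rs})\geq\mu_r-\mu_s\ \text{ for all }r<s\}.
\]
We take $U^{(m)}=A_{(m,2m,\dots,nm)}$. The Iwasawa decomposition gives $\Ll=\bigsqcup_\mu U/A_\mu$, and we call $\mu=\mu(L)$ the type of a lattice $L\in UL_\mu$. By Lemma \ref{shapiro},
\[
\HH^j(M)=\bigoplus_{\mu\in\Zz^n}H^j(A_\mu).
\]

The $B$-invariant functions supported on finitely many orbits of
\[
\{(L,L')\in\Ll\times\Ll\ |\ L'\subseteq L\}
\]
form a convolution algebra, which acts on $M$ and hence on $\HH^j(M)$. We need the following elements of it. For $J\subseteq\{1,\dots,n\}$, with indicator vector $\eps_J\in\Zz^n$, set
\[
T_JL=\sum_{\substack{\varpi L\subseteq L'\subseteq L\\ \mu(L')=\mu(L)+\eps_J}}L',
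\qquad\text{so that}\qquad T_i=\sum_{|J|=i}T_J .
\]
The lattices occurring in $T_JL_\mu$ form a Schubert cell in a Grassmannian of $L_\mu/\varpi L_\mu$, hence a single $A_\mu$-orbit. So on $H^j(A_\mu)$ we have
\begin{equation}\label{TJ}
T_J=\cores_{A_\mu\cap A_\nu}^{A_\nu}\circ\res^{A_\mu}_{A_\mu\cap A_\nu},\qquad \nu=\mu+\eps_J .
\end{equation}

\begin{dfn}
A matrix position $(r,s)$ with $r<s$ is \emph{growing} for $J$ if $r\notin J$ and $s\in J$. It is \emph{shrinking} if $r\in J$ and $s\notin J$. We write $\ell(J)$ for the number of growing positions.
\end{dfn}

Passing from $A_\mu$ to $A_{\mu+\eps_J}$ multiplies the allowed entries by $\varpi^{-1}$ at the growing positions and by $\varpi$ at the shrinking ones. For $|J|=i$ we have $\ell(J)=\sum_{s\in J}s-\binom{i+1}{2}$. This is zero only for $J=\{1,\dots,i\}$.

\begin{lem}\label{order}
If $|J|=|J'|$ and $T_{J'}T_J\neq0$, then $J'=J$ or $\ell(J')<\ell(J)$.
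\end{lem}

\begin{dem}
Let $F_r=Fe_1\oplus\dots\oplus Fe_r$. For lattices with $\varpi L_1\subseteq L_2\subseteq L_1$, the images of the $L_1\cap F_r$ form a flag in $L_1/L_2$ with steps of dimension at most one. If $I(L_1/L_2)$ denotes the set of its jumps, then $\mu(L_2)-\mu(L_1)$ is the indicator vector of $I(L_1/L_2)$.

Suppose that $L''$ has a non-zero coefficient in $T_{J'}T_JL$. Put
\[
L_-=L''+\varpi L,\qquad L_+=L\cap\varpi^{-1}L''.
\]
The coefficient is the number of lattices $L'$ of type $\mu(L)+\eps_J$ with $L_-\subseteq L'\subseteq L_+$. They form a Schubert cell in a Grassmannian of $L_+/L_-$, so their number is a power of $q$. As $k$ has characteristic $p$, the cell is a point. This means that $L'/L_-$ is a member of the flag of $L_+/L_-$. So every element of $I(L'/L_-)$ is smaller than every element of $I(L_+/L')$.

Multiplication by $\varpi$ is a bijection $L/L_+\to L_-/L''$ which maps the $r$-th member of the first flag into the $r$-th member of the second. So $I(L_-/L'')$ and $I(L/L_+)$ have the same size, and the first has at least as many elements as the second in each interval $[1,r]$. Finally
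\[
J=I(L/L_+)\sqcup I(L_+/L'),\qquad J'=I(L_-/L'')\sqcup I(L'/L_-).
\]
Since $|J|=|J'|$, the sets $I(L_+/L')$ and $I(L'/L_-)$ also have the same size. Hence $|J'\cap[1,r]|\geq|J\cap[1,r]|$ for every $r$, which gives the result.
\end{dem}

\section{Quotients}

\subsection{Supports}

Let $S=\{1,\dots,n-1\}$. A position $(r,s)$ \emph{crosses} $c\in S$ if $r\leq c<s$. For $Z\subseteq S$, let $U_Z$ be the block diagonal subgroup of $U$ whose entries vanish at all positions crossing some $c\notin Z$. Erasing these entries defines a retraction $\pi_Z:U\to U_Z$. It is a group homomorphism and it preserves each $A_\mu$.

We have $\pi_Z\pi_{Z'}=\pi_{Z\cap Z'}$, so the $\pi_Z^*$ are commuting idempotents of $H^j(A_\mu)$. They give a decomposition
\[
H^j(A_\mu)=\bigoplus_{Y\subseteq S}H^j(A_\mu)_Y ,
\]
where $\pi_Z^*$ acts on the summand of index $Y$ by $1$ if $Y\subseteq Z$, and by $0$ otherwise.

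\begin{dfn}
A non-zero class in $H^j(A_\mu)_Y$ has \emph{support} $Y$ and \emph{defect} $|Y|-j$.
\end{dfn}

Conjugation by a diagonal matrix identifies $A_\mu$ with $A_0$ and respects the decomposition. We set
\[
\II^j_Z=\bigoplus_\mu\pi_Z^*H^j(A_\mu)\simeq\bigoplus_\mu H^j(A_\mu\cap U_Z),
\]
\[
Q^j_Z=\II^j_Z\Big/\sum_{Y\subsetneq Z}\II^j_Y\simeq\bigoplus_\mu H^j(A_\mu)_Z .
\]

For $J\subseteq\{1,\dots,n\}$, let $Z_J$ be the set of $c\in S$ crossed by a growing position. Suppose $\ell(J)\geq1$, and put $r_0=\min\{r\notin J\}$ and $s_0=\max J$. Then $Z_J=[r_0,s_0-1]$, and this interval contains $|J|$. The position $(r_0,s_0)$ is growing. For each $x$ with $r_0<x<s_0$, so is one of $(r_0,x)$ and $(x,s_0)$. Thus
\begin{equation}\label{count}
|Z_J|\leq\ell(J).
\end{equation}

\begin{lem}\label{stable}
Each $T_J$ preserves $\II^j_Z$. It acts on it by zero if $Z_J\not\subseteq Z$. Otherwise it acts by formula \eqref{TJ} for the groups $A_\mu\cap U_Z$. In particular $T_i$ is bijective on $\II^j_Z$ and on $Q^j_Z$ for $i\in S\setminus Z$.
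\end{lem}

\begin{dem}
Put $\nu=\mu+\eps_J$, $A=A_\mu\cap A_\nu$ and $A'=A_\nu\cap\pi_Z^{-1}(A\cap U_Z)$. A class inflated from $A_\mu\cap U_Z$ restricts on $A$ to a class inflated from $A\cap U_Z$, which therefore extends to $A'$. Its corestriction to $A'$ is $[A':A]$ times this extension.

The index $[A':A]$ is $q^g$, where $g$ is the number of growing positions outside $U_Z$. It vanishes in $k$ unless $Z_J\subseteq Z$, and in that case $A'=A$. Corestriction from $A'$ to $A_\nu$ commutes with inflation, because both groups contain $A_\nu\cap\ker\pi_Z$. This proves the first three assertions.

If $i\notin Z$, the only $J$ of size $i$ with $Z_J\subseteq Z$ is $\{1,\dots,i\}$. For this $J$ the groups $A_\mu\cap U_Z$ and $A_\nu\cap U_Z$ are equal, so $T_i$ merely shifts the index $\mu$. The same holds for every subset of $Z$, and so for the quotient $Q^j_Z$.
\end{dem}

Thus the action of the $T_J$ descends to the quotients $Q_Z^j$. Ordering the subsets of $S$ compatibly with inclusion, we obtain a finite filtration of $\HH^j(M)$, stable under the $T_J$, with successive quotients $Q^j_Z$.

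\begin{lem}\label{limit}
Suppose that $|J|=i$, $\ell=\ell(J)\geq1$ and $Z_J\subseteq Z$. Consider the direct limit
\[
\varinjlim_m H^j(A_{\mu+m\eps_J}\cap U_Z)
\]
along $T_J$. It is zero if $F$ has characteristic $p$. If $[F:\Qp]=d$, it is isomorphic to $H^{j-d\ell}(A_0\cap U_{Z\setminus\{i\}})$.
\end{lem}

\begin{dem}
For $m\leq m'$ put $C_{m,m'}=A_{\mu+m\eps_J}\cap A_{\mu+m'\eps_J}\cap U_Z$. In this group the growing entries are governed by $m$ and the shrinking ones by $m'$. For $m<m'$, the subgroups $C_{m,m'}$ and $C_{m+1,m'+1}$ of $C_{m+1,m'}$ have intersection $C_{m,m'+1}$. Comparing indices shows that their product is all of $C_{m+1,m'}$.

By the double coset formula, the $H^j(C_{m,m'})$ therefore form a double direct system, with corestriction in $m$ and restriction in $m'$. Its diagonal is cofinal and is the system of the statement. Letting $m'$ tend to infinity first, we find that the limit is
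\[
\varinjlim_{m,\ \cores}H^j(C_m),\qquad C_m=\bigcap_{m'}C_{m,m'}.
\]

The shrinking entries vanish on $C_m$. Hence $C_m=N_m\rtimes C^0$, where $N_m\simeq\calO^\ell$ is the abelian group formed by the growing entries, and $C^0$ is formed by the entries which neither grow nor shrink. We have $N_{m+1}=\varpi^{-1}N_m$.

Let $\sigma$ be the permutation which maps $J$ to $[1,i]$ and is increasing on $J$ and on its complement. It only moves elements of $[r_0,s_0]$, which lies in one block of $U_Z$. Conjugating by $\sigma$ and by a diagonal matrix, we get $C^0\simeq A_0\cap U_{Z\setminus\{i\}}$.

Corestriction is compatible with the Hochschild--Serre spectral sequences of $N_m\subseteq C_m$. So it remains to compute $\varinjlim H^t(N_m)$.

If $F$ has characteristic $p$, then $N_m$ is a proper direct factor of $N_{m+1}$. Restriction is then surjective, so corestriction is zero.

If $[F:\Qp]=d$, then $N_m\simeq\Zz_p^{d\ell}$. By Poincar\'e duality, the corestriction from $N_m$ to $p^{-1}N_m$ in degree $t$ is dual to the restriction in degree $d\ell-t$. So it is bijective for $t=d\ell$ and zero otherwise. The limit is thus a line in degree $d\ell$, on which the pro-$p$ group $C^0$ acts trivially.
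\end{dem}

\subsection{A necessary condition for flatness}

\begin{thm}\label{criterion}
Let $e\geq1$. Suppose that $H^\bullet(A_0)$ contains a class of defect at least $e$. Then there are $Z\subseteq S$ and $h\geq e$ such that
\[
\mathrm{Tor}^{\calH}_h\big(M,\ \calH/(T_i)_{i\in Z}\big)\neq0 .
\]
\end{thm}

\begin{dem}
Let $j$ be the smallest degree in which there is a class of defect at least $e$. Among the supports of such classes of degree $j$, choose $Z$ maximal for inclusion. Thus $|Z|\geq j+e$.

\begin{lem}\label{nilp}
For every $i\in Z$, the operator $T_i$ is locally nilpotent on $Q^j_Z$.
\end{lem}

\begin{dem}
We first show that each $T_J$ with $|J|=i$ is locally nilpotent on $Q^j_Z$. Put $\ell=\ell(J)$. By Lemma \ref{stable} we may assume that $Z_J\subseteq Z$.

If $\ell=0$, then $T_J^m$ is the restriction from $A_\mu\cap U_Z$ to $A_{\mu+m\eps_J}\cap U_Z$. These groups decrease to $A_\mu\cap U_{Z\setminus\{i\}}$, on which a class of support $Z$ vanishes. So such a class is killed by $T_J^m$ for $m$ large.

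If $\ell\geq1$ and $F$ has characteristic $p$, Lemma \ref{limit} shows that $T_J$ is locally nilpotent on all of $\II^j_Z$.

Suppose that $\ell\geq1$ and $[F:\Qp]=d$. All the groups $H^t(A_\mu)$ are then finite-dimensional. Fix $\mu$. Write $\lim$ for the direct limit, along $T_J$, of the components of index $\mu+m\eps_J$, and put $h_Y=\dim H^{j-d\ell}(A_0)_Y$. By Lemmas \ref{stable} and \ref{limit}, for every $Z'\subseteq Z$ we have
\[
\dim\lim\II^j_{Z'}=\sum_{i\notin Y,\ Y\cup Z_J\subseteq Z'}h_Y .
\]
(Both sides are zero when $Z_J\not\subseteq Z'$.) Direct limits are exact, so the left-hand side is also the sum of the $\dim\lim Q^j_{Z''}$ over $Z''\subseteq Z'$. M\"obius inversion gives
\[
\dim\lim Q^j_Z=\sum_{i\notin Y,\ Y\cup Z_J=Z}h_Y .
\]
For $Y$ in this sum, \eqref{count} gives
\[
|Y|-(j-d\ell)\geq|Z|-\ell-j+d\ell\geq e .
\]
As $j-d\ell<j$, the minimality of $j$ forces $h_Y=0$. So the limit vanishes for every $\mu$, and $T_J$ is locally nilpotent.

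Now Lemma \ref{order} shows that $T_i^m$ is a sum of products $T_{J_s}^{m_s}\cdots T_{J_1}^{m_1}$ with $\sum m_t=m$ and $\ell(J_1)>\dots>\ell(J_s)$. The number $s$ is bounded independently of $m$. Let $x\in Q^j_Z$. By what precedes, only finitely many pairs $(J_1,m_1)$ do not kill $x$. For each of them only finitely many $(J_2,m_2)$ do not kill the result, and so on. Hence $T_i^mx=0$ for $m$ large.
\end{dem}

Let $K^\bullet$ denote the Koszul complex of $(T_i)_{i\in Z}$. If $Z\not\subseteq Y$, then by Lemma \ref{stable} one of these operators is bijective on $Q^t_Y$, so $K^\bullet(Q^t_Y)$ is acyclic.

If $Z\subseteq Y$, then $|Y|\geq j+e$. So $Q^t_Y=0$ for $t<j$ by the choice of $j$, and $Q^j_Y=0$ for $Y\neq Z$ by the choice of $Z$.

It follows that $K^\bullet(\HH^t(M))$ is acyclic for $t<j$, and that $K^\bullet(\HH^j(M))$ has the same cohomology as $K^\bullet(Q^j_Z)$. The $T_i$ with $i\in Z$ commute and are locally nilpotent on the non-zero space $Q^j_Z$, so their common kernel is non-zero. By Lemma \ref{koszul}, the complex $K^\bullet(M)$ has non-zero cohomology in some degree $h'\leq j$. This cohomology is the Tor group of the statement for $h=|Z|-h'\geq e$.
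\end{dem}

\section{The determinant class}

In this section $k=\Fq$, and $R$ is either $\calO$ or $\Fq$. We write $\bU_m$ for the group scheme of upper unitriangular $m\times m$ matrices. Supports and defects are defined for $H^\bullet(\bU_m(R))$ as above. We are going to construct a class of defect one.

We use homogeneous cochains, that is, equivariant functions of $(g_0,\dots,g_t)$. The polynomial ones compute the rational cohomology $H^\bullet(\bU_m,-)$ over $k$. Evaluating them on $\bU_m(\Fq)$ and inflating gives cochains of $\bU_m(R)$.

For $b\geq0$ and $g\in\bU_{b+1}$, let $w_g=ge_{b+1}$ be the last column of $g$. Define
\[
D_b(g_0,\dots,g_b)=\det(w_{g_0},\dots,w_{g_b}).
\]
Let $\epsilon$ be the last coordinate on $k^{b+1}$. Expanding a determinant with a repeated row, we get for any $b+2$ vectors of $k^{b+1}$:
\begin{equation}\label{cramer}
\sum_{t=0}^{b+1}(-1)^t\epsilon(x_t)\det(x_0,\dots,\widehat{x_t},\dots,x_{b+1})=0 .
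\end{equation}
Since $\epsilon(w_g)=1$, this shows that $D_b$ is a $b$-cocycle. Note that $D_0=1$.

\begin{prop}\label{vanish}
The class of $D_q$ in $H^q(\bU_{q+1}(\Fq))$ is zero.
\end{prop}

\begin{dem}
Put $b=q$ and $\bU=\bU_{b+1}$. We say that a polynomial cochain has \emph{weight} $\nu$ if conjugating all its arguments by a diagonal matrix $t$ multiplies it by $\nu(t)$. We write $H^\bullet(\bU,k)_\nu$ for the corresponding part of the cohomology. The cocycle $D_b$ has weight $\lambda=(1,\dots,1,-b)$. The homomorphism $\psi(g)=g_{b,b+1}$ has weight $\alpha=(0,\dots,0,1,-1)$.

\begin{lem}\label{acyclic}
For $1\leq j\leq b-1$ we have $H^\bullet(\bU,k)_{\lambda-j\alpha}=0$.
\end{lem}

\begin{dem}
Put $\nu=\lambda-j\alpha$. Let $\mathbf B$ be the upper triangular Borel subgroup of $GL_{b+1}$, and $\mathbf P\supseteq\mathbf B$ the parabolic subgroup with Levi factor $GL_b\times GL_1$. The space in question is $H^\bullet(\mathbf B,k_\nu)$. It is the abutment of a spectral sequence with terms $H^\bullet(\mathbf P,R^\bullet\mathrm{ind}_{\mathbf B}^{\mathbf P}k_\nu)$, see \cite[I.4.5]{J}.

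The first $b$ entries of $\nu$ are $(1,\dots,1,1-j)$. So the line bundle defined by $\nu$ on the flag variety $\mathbf P/\mathbf B$ of $GL_b$ is the pull-back of $\calO_{\mathbb P^{b-1}}(-j)$ under the projection to the space of hyperplanes. It has no cohomology for $1\leq j\leq b-1$, hence $R^\bullet\mathrm{ind}_{\mathbf B}^{\mathbf P}k_\nu=0$.
\end{dem}

Let $P_j$ be the space of polynomials of degree at most $j$ in a variable $a$ of weight $\alpha$. The group $\bU$ acts on it by $(gf)(a)=f(a-\psi(g))$. To $g\in\bU$ we attach the parametrized line
\[
l_g(a)=w_g+(a-\psi(g))\,ge_b .
\]
Its last two coordinates are $a$ and $1$, and $h\,l_g(a)=l_{hg}(a+\psi(h))$ for $h\in\bU$. Hence
\[
\Omega(g_0,\dots,g_{b-1})=\sum_{t=0}^{b-1}(-1)^t\det\big(w_{g_0},\dots,w_{g_t},l_{g_t}(a),\dots,l_{g_{b-1}}(a)\big)
\]
is a $(b-1)$-cochain with values in $P_b$. It has weight $\lambda$, in the sense that the coefficient of $a^j$ has weight $\lambda-j\alpha$.

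This cochain is the determinant evaluated on the standard prism homotopy between the maps $g\mapsto w_g$ and $g\mapsto l_g(a)$. By \eqref{cramer}, the determinant is a cocycle on tuples of points of the affine hyperplane $\epsilon=1$. Therefore
\[
d\Omega(g_0,\dots,g_b)=\det(l_{g_0}(a),\dots,l_{g_b}(a))-D_b(g_0,\dots,g_b).
\]
The first term is zero, because all the vectors $l_g(a)$ satisfy $x_b=ax_{b+1}$. So $\Omega$ defines a class in $H^{b-1}(\bU,P_b/k)$, and the connecting homomorphism sends this class to $-[D_b]$.

We now use that $b=q$. Since $(a-c)^q=a^q-c^q$, we have a decomposition of $\bU$-modules, compatible with weights:
\[
P_q/k=(P_{q-1}/k)\oplus k\,a^q .
\]
The first summand is filtered by the trivial modules $k\,a^j$ with $1\leq j\leq q-1$. By Lemma \ref{acyclic} it has no cohomology of weight $\lambda$. So the class of $\Omega$ is $\kappa\otimes a^q$ for some $\kappa\in H^{q-1}(\bU,k)_{\lambda-q\alpha}$. The extension of $k\,a^q$ by $k$ inside $P_q$ is given, up to sign, by the homomorphism $g\mapsto\psi(g)^q$, which we write $\psi^q$. Thus
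\[
[D_q]=\pm[\psi^q]\cup\kappa .
\]
On $\bU(\Fq)$ we have $\psi^q=\psi$, so there $[D_q]$ agrees with $\pm[\psi]\cup\kappa$. But $[\psi]\cup\kappa$ is a rational class of weight $\lambda-(q-1)\alpha$. It is zero by Lemma \ref{acyclic}.
\end{dem}

\begin{thm}\label{class}
There is an integer $b$ with $1\leq b\leq q$ such that $H^b(\bU_{b+2}(R))$ contains a class of support $\{1,\dots,b+1\}$, hence of defect one.
\end{thm}

\begin{dem}
Let $b$ be the smallest integer such that $[D_b]=0$ in $H^b(\bU_{b+1}(R))$. We have $b\geq1$ since $D_0=1$, and $b\leq q$ by Proposition \ref{vanish}. Choose a cochain $\beta$ with $d\beta=D_b$. We pull back $w_g$, $D_b$ and $\beta$ to $\bU_{b+2}(R)$ by the projection to the upper left block.

For $g\in\bU_{b+2}(R)$, let $v_g\in k^{b+2}$ be the reduction of its last column, and let $\psi'(g)\in k$ be the reduction of $g_{b+1,b+2}$. The differences $v_{g_1}-v_{g_0}$ lie in $k^{b+1}$ and form a $1$-cocycle with values in this module. Define
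\[
\phi(g_0,\dots,g_b)=\det(v_{g_1}-v_{g_0},\,w_{g_1},\dots,w_{g_b}).
\]
This is the cup product of that cocycle with the cochain $w_{g_1}\wedge\dots\wedge w_{g_b}$. The Leibniz rule and \eqref{cramer} give
\begin{align*}
d\phi(g_0,\dots,g_{b+1})
&=-\sum_{t=1}^{b+1}(-1)^{t-1}\det(v_{g_1}-v_{g_0},w_{g_1},\dots,\widehat{w_{g_t}},\dots,w_{g_{b+1}})\\
&=-\epsilon(v_{g_1}-v_{g_0})\,D_b(g_1,\dots,g_{b+1}).
\end{align*}
In other words $d\phi=-\psi'\cup D_b$. Hence
\[
\gamma=\phi-\psi'\cup\beta
\]
is a $b$-cocycle.

Let $C$ be the subgroup of matrices whose only off-diagonal entry is in position $(1,b+2)$, and let $\xi:C\to k$ be the reduction of this entry. Let $U'\simeq\bU_b(R)$ be the diagonal block with indices $2,\dots,b+1$. On $C\times U'$ the homomorphism $\psi'$ vanishes, $v_{g_1}-v_{g_0}$ is a multiple of $e_1$, and $w_g$ lies in the span of $e_2,\dots,e_{b+1}$. So the restriction of $\gamma$ to $C\times U'$ is
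\[
\xi\cup D_{b-1}.
\]
By the minimality of $b$ and the K\"unneth formula, this is a non-zero element of $H^1(C)\otimes H^{b-1}(U')$.

On the other hand, every $\pi_Z$ with $Z\neq\{1,\dots,b+1\}$ kills $C$. So a class in the image of such a $\pi_Z^*$ restricts to an element of $H^0(C)\otimes H^b(U')$. Therefore $[\gamma]$ is not a sum of such classes, and its component of support $\{1,\dots,b+1\}$ is non-zero.
\end{dem}

\section{Applications}

\subsection{The universal module}

The universal module of $PGL_n(F)$ is $M/(T_n-1)M$, and its Hecke algebra is $k[T_1,\dots,T_{n-1}]$.

\begin{thm}\label{main}
Let $F$ be any non-archimedean local field with residue field $\Fq$, and let $k$ be a field of characteristic $p$. The universal modules of $GL_n(F)$ and of $PGL_n(F)$ over $k$ have flat dimension at least $\lfloor n/(q+2)\rfloor$ over their Hecke algebras.

In particular they are not flat for $n\geq q+2$. For such $n$ they are not flat with coefficients in $\Zz$ or $\Zz_p$ either.
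\end{thm}

\begin{dem}
Put $e=\lfloor n/(q+2)\rfloor$ and assume $e\geq1$. The Koszul complexes of the $T_i$ are defined over $\Fp$, so the non-vanishing of their homology does not depend on $k$. We may thus take $k=\Fq$.

Let $b$ be given by Theorem \ref{class} for $R=\calO$. There is a retraction $\pi_Z$ of $A_0=\bU_n(\calO)$ onto a block diagonal subgroup $\bU_{b+2}(\calO)^e$. Take the product of the classes of Theorem \ref{class} on the $e$ blocks and inflate it to $A_0$. It is non-zero by the K\"unneth formula, it has degree $eb$, and its support $Z$ has $e(b+1)$ elements. So its defect is $e$, and Theorem \ref{criterion} gives the result for $GL_n$.

Grade $M$ by the sum of the entries of $\mu(L)$. Then $T_i$ is homogeneous of degree $i$, and $T_n$ is invertible. The Koszul complex of $(T_i)_{i\in Z}$ on $M/(T_n-1)M$ is isomorphic to the sum of $n$ consecutive graded pieces of the one on $M$. So the two complexes have homology in the same degrees, which gives the result for $PGL_n$.

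The last assertion holds because flatness is preserved by base change.
\end{dem}

\begin{cor}\label{sharp}
The universal module of $PGL_n(\Qp)$ over $\overline{\mathbb F}_p$ is free over the spherical Hecke algebra if $n\leq p+1$, and it is not flat if $n\geq p+2$.
\end{cor}

\begin{dem}
The first assertion is \cite[Theorem 1.1(ii)]{GK} for the trivial weight. The hypothesis there is that $\langle\rho,\check\beta\rangle\leq p$ for all positive roots $\beta$, which for $PGL_n$ reads $n-1\leq p$. The second assertion is Theorem \ref{main}.
\end{dem}

\begin{rem}
For $PGL_{p+2}(\Qp)$, and in particular for $PGL_4(\mathbb Q_2)$, flatness fails at the supersingular character $T_1=\dots=T_{p+1}=0$. Indeed, by Corollary \ref{sharp} and Theorem \ref{criterion}, the groups $\bU_m(\Zz_p)$ with $m\leq p+1$ have no class of positive defect. By the K\"unneth formula, the set $Z$ chosen in the proof of Theorem \ref{criterion} must then be all of $S$.
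\end{rem}

\subsection{The positive part}

Let $M^+$ be the span of the lattices contained in $\calO^n$. It is a graded module over the positive Hecke algebra $k[T_1,\dots,T_n]$. Its submodule $T_nM^+$ is the span of the lattices contained in $\varpi\calO^n$. This is the support condition used in \cite{P} to define the quotient attached to the partition $(1^n)$.

\begin{cor}
For $n\geq q+2$, the module $M^+$ is not flat over $k[T_1,\dots,T_n]$, and $M^+/T_nM^+$ is not flat over $k[T_1,\dots,T_{n-1}]$.
\end{cor}

\begin{dem}
The first assertion follows from $M=M^+[T_n^{-1}]$. The quotient $M^+/T_nM^+$ is graded in non-negative degrees, so if it were flat it would have a homogeneous basis. Since $T_n$ is injective on $M^+$ and has positive degree, this basis would lift to a basis of $M^+$.
\end{dem}

\section{The finite case}

Let $\Delta_n$ be the subcomplex of the Tits building of $GL_n(\Fq)$ spanned by the chambers opposite to a fixed chamber. It has dimension $n-2$. It is spherical when $q\geq2^{n-2}$ \cite[Theorem B]{A}, while $\Delta_4$ is not simply connected for $q=2$ (see \cite{T}). Our class shows that no lower bound on $q$ independent of $n$ can ensure sphericity.

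\begin{thm}
For every $q$ there is an $m\leq q+2$ such that $\Delta_m$ has non-zero reduced cohomology with coefficients in $\Fp$ below its top dimension. In particular $\Delta_n$ is not Cohen--Macaulay over $\Fp$ for $n\geq q+2$.
\end{thm}

\begin{dem}
We may take coefficients in $k=\Fq$. Let $b$ be given by Theorem \ref{class} for $R=\Fq$. Put $m=b+2$, $\Gamma=\bU_m(\Fq)$ and $S=\{1,\dots,m-1\}$, and let $\Gamma_Z$ be the block diagonal subgroup attached to $Z\subseteq S$.

The simplices of $\Delta_m$ of cotype $Z$ form the set $\Gamma/\Gamma_Z$. So the augmented cochain complex of $\Delta_m$ has $\bigoplus_{|S\setminus Z|=h}k[\Gamma/\Gamma_Z]$ in degree $h$, for $0\leq h\leq m-1$. Its $\Gamma$-hypercohomology is computed by a spectral sequence with
\[
E_1^{h,t}=\bigoplus_{|S\setminus Z|=h}H^t(\Gamma_Z),
\]
where $d_1$ is an alternating sum of restrictions.

We split this page according to supports. The part of support $Y$ is the tensor product of $H^t(\Gamma)_Y$ with the augmented cochain complex of the simplex on $S\setminus Y$. It is exact unless $Y=S$. So the hypercohomology in degree $t$ is $H^t(\Gamma)_S$, and this is non-zero for $t=b<m-1$. Hence the augmented cochain complex has cohomology in some degree less than $m-1$, which is the first assertion.

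For $n\geq m$ the complex $\Delta_m$ is the link of a simplex of $\Delta_n$, and the second assertion follows.
\end{dem}

\end{document}
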